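\documentclass[twoside,10pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bproof{\noindent{\it Proof. }}
\def\eproof{\null\hfill{$\Box$}\bigskip}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\Me}{\mathbb{M}}
\newcommand{\Rs}{\R^{3\times3}_{\mathrm{sym}}}
\newcommand{\Rd}{\R^{3\times3}_{\mathrm{dev}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
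\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The critical growth of the heat capacity for global existence\\ in shape memory alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We study the three-dimensional model of Paoli and Petrov for phase transformations with heat transfer, with a heat capacity $c(\theta)\ge c^c(1+\theta)^{\beta_1-1}$. They obtained global strong solutions for $\beta_1\ge4$. We prove that, under their other assumptions, global strong solutions exist for all data if and only if $\beta_1\ge3/2$. More generally, if the gradient of the thermal hardening functional grows at most like $|z|^p$ with $0\le p\le1$, the exact condition is $\beta_1\ge6/(5-p)$. The endpoint is reached by means of a non-concentration property of the enthalpy. For each smaller exponent $\beta_1\ge1$, constant heat capacity included, we construct a smooth solution whose temperature blows up in finite time.

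\medskip
\noindent{\bf Key words.}
Global existence, blow-up, critical exponent, generalized standard materials, enthalpy transformation, maximal regularity, shape memory alloys.

\medskip
\noindent{\bf AMS Subject Classification:} 35K55, 35B33, 35B44, 74F05, 74N30, 80A17.

\section{Introduction}

We are concerned with a model for shape memory alloys which was formulated by Paoli and Petrov \cite{PaP11a} in the setting of generalized standard solids \cite{HaN75}. The state of the body is given by the \emph{displacement} $u$, with strain $\ee(u)=\frac12(\nabla u+\nabla u^{\mathsf T})$, a deviatoric \emph{internal variable} $z$ and the \emph{temperature} $\theta$. They obey the momentum equilibrium equation, the flow rule and the heat-transfer equation
\begin{subequations}\label{sys}
\begin{align}
&-\dive\bigl(\Ee(\ee(u)-z)+\alpha\theta\I+\Le\ee(\dot u)\bigr)=\ell,\label{mom}\\
&\partial\Psi(\dot z)+\Me\dot z-\Ee(\ee(u)-z)+\D H_1(z)+\theta\D H_2(z)-\nu\Delta z\ni0,\label{flow}\\
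&c(\theta)\dot\theta-\dive(\kappa(\ee(u),z,\theta)\nabla\theta)=f,\label{heat}
\end{align}
\end{subequations}
where the heat source is
\begin{equation}\label{f}
f=\Le\ee(\dot u){:}\ee(\dot u)+\Me\dot z{:}\dot z+\Psi(\dot z)+\theta\bigl(\alpha\tr\ee(\dot u)+\D H_2(z){:}\dot z\bigr).
\end{equation}
The rates $\ee(\dot u)$ and $\dot z$ are driven by $\theta$, so that $f$ is quadratic in the temperature. Global solvability therefore depends on the exponents $\beta_1\ge1$ and $p\in[0,1]$ in
\begin{equation}\label{growth}
c(\theta)\ge c^c(1+\theta)^{\beta_1-1},\qquad|\D H_2(z)|\le C(1+|z|)^p,
\end{equation}
where $c^c>0$. The standing assumptions of \cite{PaP11a} always give the second inequality with $p=1$.

The main theorem of \cite{PaP11a} provides a global strong solution in three dimensions when $\beta_1\ge4$. A concluding remark there extends it to $\beta_1>\max(3,\frac6{5(1-p)})$ when $0<p<1$. Related models are treated in \cite{PaP11b,PaP11c}. For a heat capacity independent of $\theta$, the same authors obtained local solutions, and global ones under smallness conditions on the coupling \cite{PaP11d}. Smaller exponents are known for neighbouring systems with inertia and without the term $\theta\D H_2(z)$. The exponent $6/5$ appears, with a strict inequality, in Roub\'\i\v cek's theory of weak solutions \cite{Rou10}. For Kelvin--Voigt solids without internal variable, Paw\l ow and Zaj\k aczkowski \cite{PaZ17} found regular solutions when $c(\theta)$ is proportional to $\theta^{\beta_1-1}$ with $3/2<\beta_1\le2$, and Winkler \cite{Win26a} recently constructed generalized solutions for constant heat capacity. Blow-up caused by temperature-dependent coefficients is studied in one dimension in \cite{Win26b}.

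In this paper we find the exact range for \eqref{sys}: global strong solutions exist for all admissible data if and only if
\begin{equation}\label{crit}
\beta_1\ge\frac6{5-p}.
\end{equation}
Sufficiency is Theorem \ref{global} and necessity is Theorem \ref{blowup}. In particular, the condition $\beta_1\ge4$ of \cite{PaP11a} can be replaced by $\beta_1\ge3/2$, and by no weaker one. If $\D H_2$ is bounded, the threshold is $6/5$.

When equality holds in \eqref{crit}, the energy is invariant under the natural scaling, and interpolation closes the estimates only if little heat is stored at high temperature. We show that this is the case at most times close to any given time, whereas a singularity would require the opposite on a fixed proportion of them. Below the threshold, we first design a solution with a self-similar singularity, then compute the conductivity and express it as a function of the state. This order of construction is familiar from counterexamples to regularity for parabolic systems, see Mooney \cite{Moo17}.

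Sections \ref{s:model} and \ref{s:form} contain the model, the assumptions and the notion of solution. The mechanical equations are studied in Section \ref{s:mech} and the enthalpy equation in Section \ref{s:enth}. Local and global existence are proved in Sections \ref{s:local} and \ref{s:global}. The self-similar profile is built in Section \ref{s:profile}, and it is turned into an exact solution in Section \ref{s:blow}.

\section{Mechanical model}\label{s:model}

The system \eqref{sys} derives from the free energy $W_1-W_0(\theta)+\theta W_2$, where $c(\theta)=\theta W_0''(\theta)$ and
\[
W_1=\tfrac12\Ee(\ee(u)-z){:}(\ee(u)-z)+\tfrac\nu2|\nabla z|^2+H_1(z),\qquad W_2=\alpha\tr\ee(u)+H_2(z).
\]
Here $\Ee$ is the elastic tensor, $\alpha$ the thermal expansion coefficient and $H_1+\theta H_2$ the hardening functional. Dissipation comes from the viscosity tensors $\Le$, $\Me$ and the rate-independent potential $\Psi$, and $\ell$ is the loading. We refer to \cite[Section 2]{PaP11a} for the thermodynamic consistency.

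The guiding example is the regularized Souza--Auricchio model \cite{SMZ98,AuP02}, whose hardening functional contains the terms $c_1(\theta)\sqrt{\delta^2+|z|^2}+c_2(\theta)|z|^2$. If both coefficients are affine in $\theta$, then $p=1$, and \eqref{crit} asks that $c(\theta)$ grow at least like $\theta^{1/2}$, in place of $\theta^3$. If only the activation threshold $c_1$ depends on $\theta$, then $p=0$ and the growth $\theta^{1/5}$ is enough.

\section{Mathematical formulation}\label{s:form}

Let $\Omega\subset\R^3$ be a bounded domain of class $C^{2+\rho}$ with outward normal $\eta$, let $T>0$ and put $\cQ_\tau=\Omega\times(0,\tau)$. The norms of $L^r(\Omega)$ and $W^{k,r}(\Omega)$ are written $\|\cdot\|_r$ and $\|\cdot\|_{k,r}$. As in \cite{Rou10,PaP11a}, we use the enthalpy $\vt=g(\theta)=\int_0^\theta c(s)\dd s$. We set $\zeta(\vt)=g^{-1}(\vt_+)$ and $\kappa^c(e,z,\vt)=\kappa(e,z,\zeta(\vt))/c(\zeta(\vt))$. Problem (P) consists of \eqref{mom}, \eqref{flow} with $\theta=\zeta(\vt)$, together with
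\begin{gather}
\dot\vt-\dive(\kappa^c(\ee(u),z,\vt)\nabla\vt)=f,\label{enth}\\
u=0,\quad\nabla z\cdot\eta=0,\quad\kappa^c\nabla\vt\cdot\eta=0\ \text{ on }\partial\Omega,\qquad(u,z,\vt)(0)=(u^0,z^0,\vt^0).\notag
\end{gather}
The inclusion \eqref{flow} is understood after projection on $\Rd$. Besides \eqref{growth}, we keep the assumptions of \cite{PaP11a}:
\begin{itemize}
\item[(A1)] $\Psi:\Rs\to[0,\infty)$ is convex and positively homogeneous of degree one. Hence $\partial\Psi$ is bounded.
\item[(A2)] $H_1,H_2\in C^2(\Rd)$ have bounded second derivatives, and $H_1(z)\ge C^{-1}|z|^2-C$.
\item[(A3)] $\Ee$, $\Le$, $\Me$ are symmetric and uniformly positive definite on $\Rs$. The tensor $\Ee$ is Lipschitz in $x$, $\Le$ and $\Me$ are constant, and $\Me$ leaves $\Rd$ invariant. Moreover $\nu>0$, $\alpha\ge0$ and $\ell\in H^1(0,T;L^2)$.
\item[(A4)] $c$ is continuous, and $\kappa^c:\Rs\times\Rd\times\R\to\Rs$ is continuous, bounded and uniformly positive definite.
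\end{itemize}
They are in force throughout Sections \ref{s:mech}--\ref{s:global}. By \eqref{growth}, the function $\zeta$ is Lipschitz and
\begin{equation}\label{zeta}
0\le\zeta(\vt)\le C\vt_+^{1/\beta}\quad\text{for }1\le\beta\le\beta_1.
\end{equation}
With $G=\theta(1+|z|)^p$, Young's inequality gives
\begin{equation}\label{fb}
-CG^2\le f\le C\bigl(1+|\ee(\dot u)|^2+|\dot z|^2+G^2\bigr).
\end{equation}

Let $W_N^{2,r}$ consist of the fields in $W^{2,r}(\Omega;\Rd)$ with zero normal derivative. For $1<q,r<\infty$ we put
\begin{gather*}
\cZ_{q,r}(0,\tau)=W^{1,q}(0,\tau;L^r)\cap L^q(0,\tau;W_N^{2,r}),\qquad Y_{q,r}=(L^r,W_N^{2,r})_{1-1/q,q},\\
\cW_\tau=L^2(0,\tau;H^1)\cap H^1(0,\tau;(H^1)')\subset C([0,\tau];L^2).
\end{gather*}
Recall that $Y_{q,r}\subset L^\infty(\Omega)$ if $2/q+3/r<2$, and that $Y_{r,r}$ is a closed subspace of $W^{2-2/r,r}$ if $r\ne3$ (see \cite{Tri78}). The initial data satisfy
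\begin{equation}\label{data}
u^0\in W_0^{1,4},\qquad z^0\in Y_{4,4},\qquad\vt^0\in L^2,\qquad\operatorname{ess\,inf}\vt^0>0.
\end{equation}
By a (strong) \emph{solution} of (P) on $[0,\tau]$ we mean a triple with
\begin{equation}\label{class}
u\in W^{1,4}(0,\tau;W_0^{1,4}),\qquad z\in\cZ_{4,4}(0,\tau),\qquad\vt\in\cW_\tau,\qquad\theta\in L^4(\cQ_\tau),
\end{equation}
which takes the initial values and satisfies \eqref{flow} almost everywhere and \eqref{mom}, \eqref{enth} in the variational sense. Then $z$ is bounded and $f\in L^2(\cQ_\tau)$. The data and the solutions of \cite{PaP11a} satisfy \eqref{data} and \eqref{class}. Their additional regularity is recovered in Lemma \ref{reg}. Auxiliary notation introduced in a proof is local to that proof.

\section{Existence and regularity results for the mechanical equations}\label{s:mech}

We use two linear results. First, $-\dive\Le\ee(\cdot)$ is an isomorphism from $W_0^{1,r}$ onto $W^{-1,r}$ for $1<r<\infty$ (see \cite{Val88}). Since $L^2\subset W^{-1,6}$, equation \eqref{mom} is a linear differential equation in $W_0^{1,r}$ for $2\le r\le6$, and
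\begin{equation}\label{ell}
\|\dot u\|_{1,r}\le C\bigl(1+\|u\|_{1,r}+\|z\|_r+\|\theta\|_r\bigr).
\end{equation}
Second, let $\cA=\I-\nu\Me^{-1}\Delta$ with Neumann conditions. It splits into scalar operators in an eigenbasis of $\Me$. By maximal regularity \cite{Dor93,DHP07}, the equation $\dot y+\cA y=F$ has a unique solution for given $y(0)\in Y_{q,r}$ and $F\in L^q(0,\tau;L^r)$, and
\begin{equation}\label{mr}
\|y\|_{C([0,\tau];Y_{q,r})}+\|y\|_{\cZ_{q,r}(0,\tau)}\le C\bigl(\|y(0)\|_{Y_{q,r}}+\|F\|_{L^q(0,\tau;L^r)}\bigr),
\end{equation}
with $C$ independent of $\tau\in(0,\infty)$. By (A1) and (A2), the flow rule implies
\begin{equation}\label{split}
\dot z+\cA z=F_1+F_2,\qquad|F_1|\le C(1+|z|+|\ee(u)|),\qquad F_2=-\theta\Me^{-1}\D H_2(z).
\end{equation}
The next statement adapts \cite[Section 4]{PaP11a} to less integrable temperatures.

\begin{proposition}\label{mech}
Let $\tau\le T$, $\theta\in L^4(\cQ_\tau)$, and let $u^0,z^0$ be as in \eqref{data}. Then \eqref{mom}--\eqref{flow} has a unique solution $(u,z)$ in the spaces \eqref{class}. Its norm and $\|z\|_{L^\infty(\cQ_\tau)}$ are bounded in terms of the data and $\|\theta\|_{L^4(\cQ_\tau)}$, uniformly in $\tau$. For two temperatures and the same initial data, the differences, denoted by a bar, satisfy
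\begin{equation}\label{stab}
\|\bar u(t)\|_{1,2}^2+\|\bar z(t)\|_{1,2}^2+\int_0^t\bigl(\|\dot{\bar u}\|_{1,2}^2+\|\dot{\bar z}\|_2^2\bigr)\dd s\le C\int_0^t\|\bar\theta\|_2^2\dd s,
\end{equation}
where $C$ depends on the data and on the $L^4(\cQ_\tau)$ norms of the temperatures.
\end{proposition}

\bproof
For $F\in L^2(\cQ_\tau)$ and $z^0\in H^1$, the inclusion $\partial\Psi(\dot z)+\Me\dot z+z-\nu\Delta z\ni F$ has a solution in $\cZ_{2,2}(0,\tau)$, see \cite{CoV90}. Testing the difference of two such inclusions by $\dot{\bar z}$ gives
\[
\|\bar z(t)\|_{1,2}^2+\int_0^t\|\dot{\bar z}\|_2^2\dd s\le C\int_0^t\|\bar F\|_2^2\dd s.
\]
In our case $F=z+\Ee(\ee(u)-z)-\D H_1(z)-\theta\D H_2(z)$, where $u$ is obtained from $z$ and $\theta$ by solving \eqref{mom}. For fixed $\theta$ we have $\int_0^t\|\bar F\|_2^2\le C\int_0^t(1+\|\theta\|_4^2)\|\bar z\|_{1,2}^2$. Picard's iteration thus yields a unique solution, with a bound in $C([0,\tau];H^1)$.

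Now \eqref{ell} bounds $u$ in $W^{1,4}(0,\tau;W_0^{1,4})$. Moreover $F_1+F_2$ is bounded in $L^4(0,\tau;L^{12/5})$, and $Y_{4,12/5}\subset L^\infty$. So $z$ is bounded by \eqref{mr}. Then $F_1+F_2$ is bounded in $L^4(\cQ_\tau)$, and $z$ in $\cZ_{4,4}(0,\tau)$. Since $z$ is bounded, a change of temperature adds only $C\int_0^t\|\bar\theta\|_2^2$ to the estimate of $\bar F$, and Gr\"onwall's lemma gives \eqref{stab}.
\eproof

In Section \ref{s:global} we shall need \eqref{mr} in the form of a differential inequality. It is provided by the available storage function of Willems \cite{Wil72}. From now on, $m=16/5$.

\begin{lemma}\label{storage}
There are $C_0>0$ and a function $\cV$ on $Y_{m,m}$, with $0\le\cV\le C_0\|\cdot\|_{Y_{m,m}}^m$, such that for all $y\in\cZ_{m,m}(0,\tau)$ and $0\le s<t\le\tau$
\[
\cV(y(t))+\int_s^t\bigl(\|\dot y\|_m^m+\|y\|_{2,m}^m\bigr)\le\cV(y(s))+C_0\int_s^t\|\dot y+\cA y\|_m^m.
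\]
Furthermore, $\cV(y)^{5/3}\le C\|y\|_{1,2}^{2m/3}\|y\|_{2,m}^m$ for $y\in W_N^{2,m}$.
\end{lemma}

\bproof
Let $\cV(y_0)$ be the supremum of
\[
\int_0^\sigma\bigl(\|\dot y\|_m^m+\|y\|_{2,m}^m-C_0\|\dot y+\cA y\|_m^m\bigr)\dd t
\]
over all $\sigma>0$ and $y\in\cZ_{m,m}(0,\sigma)$ with $y(0)=y_0$. Letting $\sigma\to0$ shows that $\cV\ge0$. For $C_0$ large, the upper bound follows from \eqref{mr}. To obtain the integral inequality, follow $y$ from $s$ to $t$ and continue with an arbitrary competitor for $\cV(y(t))$. The last assertion follows from $H^1\subset W^{7/16,m}$ and $\|y\|_{11/8,m}\le C\|y\|_{7/16,m}^{2/5}\|y\|_{2,m}^{3/5}$, because $2-2/m=11/8$.
\eproof

\section{A non-concentration result for the enthalpy equation}\label{s:enth}

Let $\tilde\kappa(x,t)$ be measurable, symmetric, bounded and uniformly positive definite. For $\vt^0\in L^2$ and $f\in L^2(\cQ_\tau)$, the problem
\begin{equation}\label{lin}
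\dot\vt-\dive(\tilde\kappa\nabla\vt)=f,\qquad\tilde\kappa\nabla\vt\cdot\eta=0,\qquad\vt(0)=\vt^0
\end{equation}
has a unique solution in $\cW_\tau$. Uniformly in $\tau\le T$, it satisfies
\begin{equation}\label{linest}
\|\vt\|_{L^\infty(0,\tau;L^2)}+\|\vt\|_{L^2(0,\tau;H^1)}+\|\vt\|_{L^{10/3}(\cQ_\tau)}\le C_T\bigl(\|\vt^0\|_2+\|f\|_{L^1(0,\tau;L^2)}\bigr).
\end{equation}
It is given by Duhamel's formula. The evolution operators $U(t,s)$ preserve positivity, and the Gaussian bounds of \cite{Dan00} give
\begin{equation}\label{kernel}
\|U(t,s)\|_{L^q\to L^r}\le C(t-s)^{-\frac32(\frac1q-\frac1r)},\qquad1\le q\le r\le\infty,\quad0\le s<t\le T.
\end{equation}
The following proposition is the key to the endpoint. It uses only a lower bound on the source.

\begin{proposition}[Non-concentration]\label{nonconc}
Let $0\le p\le1$, and let $\vt\ge0$ solve \eqref{lin} on $[0,\tau]$ for every $\tau<T^*<\infty$. Assume that $\|\vt(t)\|_1\le E$ and
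\[
f\ge-C\vt^{(5-p)/3}(1+|z|)^{2p}\quad\text{for some }z\in L^\infty(0,T^*;L^6).
\]
Then there is $C_*$ with the following property. For each $\eps\in(0,1)$ there are $k>0$ and $t_0<T^*$ such that the set $S=\{t:\int_\Omega(\vt(t)-k)_+\dd x>10\eps\}$ satisfies
\[
|S\cap(t,T^*)|\le C_*\eps^{1/3}(T^*-t)\quad\text{for all }t\in(t_0,T^*).
\]
\end{proposition}

\bproof
Let $M(h,t)=\int_\Omega\min(\vt(t),h)\dd x$. This function is concave and nondecreasing in $h$. Testing \eqref{lin} by $\min(1,n(h-\vt)_+)$ and letting $n\to\infty$, we see that $M(h,t)+C_ht$ is nondecreasing in $t$ for some constant $C_h$. We may therefore define
\[
M_*=\sup_{h>0}\lim_{t\to T^*}M(h,t)\le E,\qquad\mu(h,t)=M(h,t)-M_*.
\]
Choose first $k\ge2E/|\Omega|$, then $K\ge2k$, and then $t_0$, so that
\begin{equation}\label{choice}
(2k/K)^{2/3}E\le\eps,\qquad-\eps\le\mu(k,t)\le\mu(K,t)\le\eps\quad\text{for }t_0<t<T^*.
\end{equation}
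Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,\eps]$, $0\le\chi'\le1$, $\chi'=1$ on $[2\eps,9\eps]$ and $\chi'=0$ on $[10\eps,\infty)$. Put
\[
\mathcal L(t)=\int_K^\infty\chi(\mu(h,t))h^{-5/3}\dd h,\qquad\phi(s,t)=\int_{\max(s,K)}^\infty\chi'(\mu(h,t))h^{-5/3}\dd h.
\]
Then $\mathcal L\ge0$, and $\mathcal L(t)\to0$ as $t\to T^*$ by dominated convergence.

The function $\mathcal L$ is locally absolutely continuous, with $\dot{\mathcal L}=\langle\dot\vt,\phi(\vt,t)\rangle$. For $\vt\in C^1([0,\tau];H^1)$ this is Fubini's theorem. In general we approximate $\vt$ in $\cW_\tau$ by such functions $\vt_n$, keeping $M_*$ and $K$ fixed. The corresponding $\phi_n$ converge uniformly and are $K^{-5/3}$-Lipschitz in $s$. Hence $\phi_n(\vt_n,\cdot)\rightharpoonup\phi(\vt,\cdot)$ in $L^2(0,\tau;H^1)$, and the integrated identity passes to the limit. Thus
\begin{equation}\label{Ldot}
\dot{\mathcal L}=\int_{\{\vt>K\}}\chi'(\mu(\vt,t))\vt^{-5/3}\tilde\kappa\nabla\vt\cdot\nabla\vt\dd x+\int_\Omega f\phi(\vt,t)\dd x.
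\end{equation}
We fix $t>t_0$ and omit it from the notation. The constants below do not depend on $\eps$.

To estimate the last term, let $h_3=\sup\{h:\mu(h)\le10\eps\}\in[K,\infty]$. We have $\phi(s)\le\frac32\max(s,K)^{-2/3}$, and $\phi(s)=0$ for $s\ge h_3$. H\"older's inequality with exponents $3/(3-p)$ and $3/p$ gives
\[
\int_\Omega f\phi(\vt)\dd x\ge-C\Bigl(\int_{\{\vt<h_3\}}\min(1,\vt/K)^{2/3}\vt\dd x\Bigr)^{1-p/3}.
\]
By \eqref{choice}, the set $\{\vt\le2k\}$ contributes at most $\eps$ to the inner integral. On the remaining set $\vt\le2(\vt-k)$, so that it contributes at most $2(\mu(h_3)-\mu(k))\le22\eps$. The last term of \eqref{Ldot} is therefore at least $-C\eps^{2/3}$.

The first term is always nonnegative. If $t\in S$, then $\mu(\infty)>9\eps$, and there are $K<h_1<h_2$ with $\mu(h_1)=2\eps$ and $\mu(h_2)=9\eps$. By concavity,
\[
\mu(2h_1)\le\mu(h_1)+\frac{h_1}{h_1-k}\bigl(\mu(h_1)-\mu(k)\bigr)\le8\eps.
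\]
In particular $h_2>2h_1$. The function $w=(\min(\vt,h_2)^{1/6}-h_1^{1/6})_+$ vanishes on at least half of $\Omega$, and $\min(\vt,h_2)\le Cw^6$ on $\{\vt>2h_1\}$. The Sobolev--Poincar\'e inequality yields
\[
\eps\le\mu(h_2)-\mu(2h_1)\le C\|w\|_6^6\le C\|\nabla w\|_2^6.
\]
The first term of \eqref{Ldot} dominates a multiple of $\|\nabla w\|_2^2$. We conclude that $\dot{\mathcal L}\ge C^{-1}\eps^{1/3}\mathbf 1_S-C\eps^{2/3}$ almost everywhere on $(t_0,T^*)$. It remains to integrate from $t$ to $T^*$ and to use $\mathcal L(t)\ge0=\mathcal L(T^*-)$.
\eproof

\section{Local existence result}\label{s:local}

We follow the fixed-point scheme of \cite{PaP11a}, in different spaces.

\begin{theorem}[Local existence result]\label{local}
If $\beta_1\ge6/5$ and \eqref{data} holds, then {\rm(P)} has a solution on some interval $[0,\tau]$.
\end{theorem}

\bproof
Let $\mathcal K$ be the closed ball of radius $C_T(\|\vt^0\|_2+1)$ in $L^{10/3}(\cQ_\tau)$. It is a closed convex subset of $L^2(\cQ_\tau)$. For $\tilde\vt\in\mathcal K$, the temperature $\theta=\zeta(\tilde\vt)$ is bounded in $L^4(\cQ_\tau)$ by \eqref{zeta}. Let $(u,z)$ be given by Proposition \ref{mech}, and let $\vt$ solve \eqref{lin} with the source \eqref{f} and $\tilde\kappa=\kappa^c(\ee(u),z,\tilde\vt)$. The source is bounded in $L^2(\cQ_\tau)$ uniformly in $\tau$, so its norm in $L^1(0,\tau;L^2)$ is $O(\tau^{1/2})$. By \eqref{linest}, the map $\tilde\vt\mapsto\vt$ sends $\mathcal K$ into itself for small $\tau$. Its image is bounded in $\cW_\tau$, hence relatively compact in $L^2(\cQ_\tau)$.

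Let $\tilde\vt_n\to\tilde\vt$ in $L^2(\cQ_\tau)$. By \eqref{stab}, the conductivities and the sources converge in measure. They are bounded in $L^\infty$ and in $L^2$ respectively. We can thus pass to the limit in \eqref{lin}, and uniqueness for that problem shows that the map is continuous. Schauder's theorem concludes the proof.
\eproof

\begin{lemma}\label{reg}
Let $\beta_1\ge1$, and let $(u,z,\vt)$ be a solution on $[0,\tau]$ with data \eqref{data}. Then $\vt$ is bounded below by a positive constant. Let moreover $1<q<\infty$, $2\le r\le6$ and $r<6\beta_1$. If $u^0\in W_0^{1,r}$, $z^0\in Y_{q,r}$ and $\vt^0\in L^k$ with $k=\max(2,r/\beta_1)$, then
\begin{equation}\label{higher}
\theta\in L^\infty(0,\tau;L^r),\qquad u\in W^{1,\infty}(0,\tau;W_0^{1,r}),\qquad z\in\cZ_{q,r}(0,\tau)\cap C([0,\tau];Y_{q,r}).
\end{equation}
If in addition $q=r>5$ and $\vt^0\in L^\infty$, then $\theta\in L^\infty(\cQ_\tau)$.
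\end{lemma}

\bproof
Since $z$ is bounded, \eqref{zeta} and \eqref{fb} give $f\ge-C\vt_+^2$. Let $\dot\varphi=-C\varphi^2$ with $\varphi(0)=\operatorname{ess\,inf}\vt^0$. Testing \eqref{enth} by $(\varphi-\vt)_+$, we get $\vt\ge\varphi>0$.

As $f\in L^2(\cQ_\tau)$ and $k<6$, estimate \eqref{kernel} gives $\vt\in L^\infty(0,\tau;L^k)$. Then \eqref{higher} follows from \eqref{zeta}, \eqref{ell} and \eqref{mr}. If $q=r>5$, then $f\in L^{r/2}(\cQ_\tau)$ with $r/2>5/2$, and \eqref{kernel} shows that $\vt$ is bounded.
\eproof

\section{Global existence result}\label{s:global}

We start from the energy estimate of \cite[Section 7]{PaP11a}. Testing \eqref{mom}, \eqref{flow} and \eqref{enth} by $\dot u$, $\dot z$ and $1$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega(W_1+\vt-\ell\cdot u)\dd x=-\int_\Omega\dot\ell\cdot u\dd x.
\]
Since $\vt>0$, Korn's inequality, (A2) and Gr\"onwall's lemma give
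\begin{equation}\label{energy}
\|u(t)\|_{1,2}+\|z(t)\|_{1,2}+\|\vt(t)\|_1\le C,
\end{equation}
where $C$ depends only on the data and on $T$.

\begin{theorem}[Global existence result]\label{global}
Assume {\rm(A1)--(A4)}, \eqref{data}, and \eqref{growth} with $\beta_1\ge6/(5-p)$. In particular, $\beta_1\ge3/2$ is always allowed. Then {\rm(P)} has a solution on $[0,T]$, and every local solution extends to $[0,T]$. The temperature is bounded below by a positive constant, and the further conclusions of Lemma \ref{reg} hold with $\tau=T$ under the conditions on the initial data stated there.
\end{theorem}

\bproof
Suppose that some local solution does not extend to $[0,T]$. By Theorem \ref{local} and Zorn's lemma, there are $T^*\le T$ and a triple which is a solution on $[0,\tau]$ for each $\tau<T^*$, but not on $[0,T^*]$. All constants below are uniform on $[0,T^*)$. By \eqref{zeta},
\begin{equation}\label{G}
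G=\theta(1+|z|)^p\le C\vt^{(5-p)/6}(1+|z|)^p.
\end{equation}

\step{Step 1: the terms controlled by the energy.}
Write $\dot u=w_1+w_2$, where $w_2\in H_0^1$ solves $-\dive\Le\ee(w_2)=\alpha\nabla\theta$. Then $\|w_1\|_{1,2}\le C$ by \eqref{energy}, and $\|w_2\|_{1,m}\le C\|G\|_m$. According to \eqref{split}, write $z=z_1+z_2$ with
\[
\dot z_i+\cA z_i=F_i,\qquad z_1(0)=0,\qquad z_2(0)=z^0.
\]
Since $F_1\in L^\infty(0,T^*;L^2)$, we have $z_1\in\cZ_{40,2}(0,T^*)$. Therefore $\|z_1\|_\infty+\|z_2\|_{1,2}\le C$. By \eqref{fb},
\[
f\le f_1+C\bigl(|\ee(w_2)|^2+|\dot z_2|^2+G^2\bigr),\qquad f_1=C\bigl(1+|\ee(w_1)|^2+|\dot z_1|^2\bigr).
\]
Here $f_1\in L^{20}(0,T^*;L^1)$, and $f_1\in L^2(\cQ_\tau)$ for $\tau<T^*$. Let $\vt_1\ge0$ solve \eqref{lin} with $\tilde\kappa=\kappa^c(\ee(u),z,\vt)$, source $f_1$ and zero initial value. By \eqref{kernel} and $\frac{15}{16}\cdot\frac{20}{19}<1$,
\[
\|\vt_1(t)\|_{8/3}\le C\int_0^t(t-s)^{-15/16}\|f_1(s)\|_1\dd s\le C.
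\]
It remains to control $v=(\vt-\vt_1)_+$. Note that $v\le\vt\le v+\vt_1$, and so $\|v\|_1\le C$.

\step{Step 2: a differential inequality.}
We test the equation for $\vt-\vt_1$ by $v$. Young's inequality with exponents $8/5=m/2$ and $8/3$ gives, for some $c_0>0$,
\begin{equation}\label{v}
\frac{\mathrm d}{\mathrm dt}\|v\|_2^2+2c_0\|v\|_{1,2}^2\le\|\dot z_2\|_m^m+C\bigl(1+\|G\|_m^m+\|v\|_{8/3}^{8/3}\bigr).
\end{equation}
By \eqref{G} we have $G^m\le C(\vt^{8/3})^{1-p/5}((1+|z|)^{16})^{p/5}$. The Gagliardo--Nirenberg inequality $\|z_2\|_{16}\le C\|z_2\|_{2,m}^{1/5}\|z_2\|_6^{4/5}$ shows that $\|z_2\|_{16}^{16}\le C\|z_2\|_{2,m}^m$. Hence, for every $\delta>0$,
\begin{equation}\label{Gm}
\|G\|_m^m\le\delta\|z_2\|_{2,m}^m+C_\delta\bigl(1+\|v\|_{8/3}^{8/3}\bigr).
\end{equation}
Define
\[
N=1+\|v\|_2^2+\cV(z_2),\qquad D=1+\|v\|_{1,2}^2+\|z_2\|_{2,m}^m.
\]
We add Lemma \ref{storage} to \eqref{v} and use $|F_2|\le CG$ and \eqref{Gm}. After decreasing $c_0$, we find
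\begin{equation}\label{N}
N(t)-N(s)\le\int_s^t(R-2c_0D)\quad\text{for }s<t<T^*,\qquad R=C\bigl(1+\|v\|_{8/3}^{8/3}\bigr).
\end{equation}
Nash's inequality $\|v\|_2^{10/3}\le C\|v\|_1^{4/3}\|v\|_{1,2}^2$ and Lemma \ref{storage} give the first of the following bounds. The second one comes from $\|v\|_{8/3}^{8/3}\le C\|v\|_2^{5/3}\|v\|_{1,2}$:
\begin{equation}\label{ND}
c_0D\ge2c_1N^{5/3},\qquad R\le c_0D+C_1N^{5/3},\qquad\text{with }c_1,C_1>0.
\end{equation}

\step{Step 3: $N$ is bounded.}
By \eqref{N}, $N$ is the sum of a locally absolutely continuous function and a nonincreasing one. Put $y=N^{-2/3}$. Using the convexity of $N\mapsto N^{-2/3}$ on finer and finer partitions of $[s,t]$, we get
\begin{equation}\label{y}
y(t)-y(s)\ge\frac23\int_s^tN^{-5/3}(2c_0D-R).
\end{equation}
By \eqref{ND} the integrand is at least $-C_1$. Suppose that $N$ is unbounded. Then $y(t_n)\to0$ along a sequence $t_n\to T^*$, and so $y(s)\le C_1(T^*-s)$. Thus $N(s)\to\infty$ as $s\to T^*$.

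Proposition \ref{nonconc} applies, by \eqref{fb}, \eqref{energy} and \eqref{G}. Let $k$ and $S$ correspond to $\eps$. For $t\notin S$ we have $\|(v-k)_+\|_1\le10\eps$, and therefore
\[
\|v\|_{8/3}^{8/3}\le C_k+C\|(v-k)_+\|_1^{2/3}\|v\|_6^2\le C_k+C\eps^{2/3}D.
\]
For small $\eps$ it follows that $R\le c_0D+C_k$ outside $S$. As $N\to\infty$, the integrand in \eqref{y} is at least $c_1$ at almost all times outside $S$ which are close to $T^*$. Letting $t\to T^*$, we obtain for $s$ close to $T^*$
\[
0>-y(s)\ge\tfrac23\bigl(c_1-(c_1+C_1)C_*\eps^{1/3}\bigr)(T^*-s).
\]
Since $c_1$, $C_1$ and $C_*$ do not depend on $\eps$, this is impossible for small $\eps$.

\step{Step 4: conclusion.}
Now \eqref{N} and \eqref{ND} show that $D$ and $R$ belong to $L^1(0,T^*)$. Hence $\vt\in L^{8/3}(\cQ_{T^*})$, and $G\in L^m(\cQ_{T^*})$ by \eqref{Gm}. By \eqref{ell} and \eqref{mr}, $\ee(\dot u)$ and $\dot z$ belong to $L^m(\cQ_{T^*})$, so that $f\in L^{8/5}(\cQ_{T^*})$. Testing \eqref{enth} by $\vt$ gives
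\[
\vt\in L^\infty(0,T^*;L^2)\cap L^2(0,T^*;H^1)\subset L^{10/3}(\cQ_{T^*}).
\]
Thus $\theta\in L^4(\cQ_{T^*})$. By Proposition \ref{mech}, $u$ and $z$ have the regularity \eqref{class} on $[0,T^*]$. Then $f\in L^2(\cQ_{T^*})$ and $\vt\in\cW_{T^*}$. We have a solution on $[0,T^*]$, which is a contradiction.
\eproof

\section{A self-similar profile}\label{s:profile}

We turn to the necessity of \eqref{crit}. It is convenient to place the singularity at $(x,t)=(0,0)$ and to work with negative times. Fix
\begin{equation}\label{par}
0<a<\tfrac14,\qquad-1\le\gamma\le1,\qquad\beta=\frac{1+2a}{1+(1-\gamma)a}.
\end{equation}
Only one scalar component $\xi$ of $z$ will move, under the thermal force $\theta\xi^\gamma$. At leading order, the flow rule determines the temperature from $\xi$, and the enthalpy equation determines the divergence of the heat flux. We look for a $\xi$ for which this flux goes from hot to cold.

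Let $\mathbb H=(\R^3\times(-\infty,0])\setminus\{(0,0)\}$. A radial function $F$ on $\mathbb H$ has \emph{degree} $-d$ if $F(\lambda x,\lambda^2t)=\lambda^{-d}F(x,t)$ for $\lambda>0$. Its \emph{profile} is $P(r)=F(x,-1)$, $r=|x|$. The profile of $\dot F$ is $\dot P:=\frac d2P+\frac r2P'$. We write $X\asymp Y$ if $C^{-1}Y\le X\le CY$.

\begin{proposition}\label{profile}
There are $\eps>0$, $0<r_0<r_1$ and a positive radial $\xi_0\in C^\infty(\mathbb H)$ of degree $-2a$ with the following properties. Put
\[
\theta_0=(\eps\dot\xi_0-\Delta\xi_0)\xi_0^{-\gamma},\qquad\vt_0=\eps\theta_0^\beta,\qquad h_0=\dot\xi_0\Delta\xi_0-\dot\vt_0.
\]
Then $\theta_0>0$ on $\mathbb H$, and $\vt_0$, $h_0$ have degrees $-2-4a$, $-4-4a$. Their profiles $V$, $H$ and the function $J(r)=\int_0^rH(s)s^2\dd s$ satisfy:
\begin{itemize}
\item[\rm(i)] $J<0<V'$ on $(0,r_0)$, $V'<0<J$ on $(r_0,\infty)$, and $J(\infty)=0$;
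\item[\rm(ii)] $H(0)<0<V''(0)$ and $V''(r_0)<0<H(r_0)$;
\item[\rm(iii)] $-V'\asymp r^{-3-4a}$ and $\dot V\asymp-H\asymp r^{-4-4a}$ for $r\ge r_1$.
\end{itemize}
Moreover, $\xi_0$ is a polynomial of degree two in $t$ where $|x|\ge r_1|t|^{1/2}$.
\end{proposition}

\bproof
We first construct a family of profiles $W$ of degree $-2a$, depending on $\sigma\in[3a,\frac12+2a]$. We put $\Theta=-W^{-\gamma}\Delta W$, $J_0(r)=\int_0^r\dot W\Delta W\,s^2\dd s$ and $\mu=-rW'/W$. Then $\dot W=(a-\mu/2)W$. All the choices in Steps 1 and 2 are uniform in $\sigma$.

\step{Step 1: the core.}
Let $\Theta(r)=\sigma c_n\exp(-n(1-r^2)^2)$, with $c_n$ such that $\int_0^1\Theta r^2\dd r=\sigma$. This function has a nondegenerate minimum at $0$, a nondegenerate maximum at $1$, and no other critical point. Let $W$ be the smooth radial solution of $-\Delta W=\Theta W^\gamma$ with $W(0)=1$. As long as $r\le1$ and $W\ge\frac12$,
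\[
0\le1-W(r)\le2\int_0^1\Theta(s)s^2(s^{-1}-1)\dd s,
\]
and the right-hand side tends to $0$ as $n\to\infty$. So $W$ exists beyond $r=1$ for large $n$, and $W\to1$ uniformly on $[0,1]$.

Let $P=-r^2W'=\int_0^r\Theta W^\gamma s^2\dd s$. Since $\Theta$ increases on $[0,1]$, we have $P<rP'$ on $(0,1]$ for large $n$. Thus $\mu=P/(rW)$ has a positive derivative there. The measure $P'\dd r$ on $[0,1]$ concentrates at $r=1$, and so
\[
\mu(1)\to\sigma,\qquad J_0(1)=\int_0^1P'\Bigl(\frac P{2r}-aW\Bigr)\dd r\to\frac\sigma4(\sigma-4a).
\]
We fix $n$ so large that $2a<\mu(1)<1$ for all $\sigma$, and that $J_0(1)$ has opposite signs at the two ends of the range of $\sigma$.

\step{Step 2: a stationary tail.}
We continue $W$ by prescribing $\mu$ as a function of $s=\log r$. One has $\Theta=r^{-2}W^{1-\gamma}(\mu_s+\mu(1-\mu))$, and $\Theta_s$ has the sign of
\[
\mathcal G[\mu]=\mu_{ss}-(1+(3-\gamma)\mu)\mu_s-G_0(\mu),\qquad G_0(\mu)=(2+(1-\gamma)\mu)\mu(1-\mu).
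\]
Fix a small $s_1>0$ such that $\mu_s>0$, $2a<\mu<1$ and $\mathcal G[\mu]<0$ on $(0,2s_1]$. Replace $\mu_s$ by $\chi\mu_s$, where the smooth function $\chi$ decreases from $1$ to $0$ on $[s_1,s_1+d]$. On this interval the new function $\tilde\mu$ satisfies $\tilde\mu=\mu+O(d)$, so that for small $d$
\[
\mathcal G[\tilde\mu]=\chi_s\mu_s+\chi\mathcal G[\mu]-(1-\chi)G_0(\mu)+O(d)<0.
\]
Afterwards $\tilde\mu$ is a constant $\mu_1\in(2a,1)$. We bring it down to $2a$ by taking $2a+(\mu_1-2a)\tilde\chi(s)$, where $\tilde\chi$ decreases from $1$ to $0$ over a long interval. Since $G_0>0$ on $(0,1)$, we keep $\Theta>0$ and $\mathcal G<0$ if the first two derivatives of $\tilde\chi$ are small enough.

We now have a smooth positive $W$ on $[0,\infty)$, depending smoothly on $\sigma$, with $W=\delta r^{-2a}$ and hence $\dot W=0$ for $r\ge R$. The function $\Theta$ is positive, and its only critical points are still $0$ and $1$. The product $\dot W\Delta W$ has the sign of $\mu-2a$. It is thus negative on some $[0,r_*)$ with $r_*<1$, positive on $(r_*,1]$, and nonnegative afterwards.

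\step{Step 3: matching at the maximum.}
Define $\theta_0$, $V$, $H$ and $J$ from $W$ as in the statement. The profile of $\theta_0$ is $\Theta+\eps\dot WW^{-\gamma}$. It equals $\Theta$ for $r\ge R$, and $H=0$ there. For small $\eps$ this profile is positive, has a nondegenerate minimum at $0$, and has exactly one other critical point $r_0$. This point is a nondegenerate maximum, depends continuously on $\sigma$, and tends to $1$ as $\eps\to0$. Also $H\to\dot W\Delta W$ in $C^1([0,R])$. By Step 1, there is $\sigma_\eps$ for which $J(r_0)=0$.

Let $\sigma_\eps$ converge along a sequence $\eps\to0$. For the limit value of $\sigma$ we have $J_0(1)=0$. By the sign of $\dot W\Delta W$, the function $J_0/r^3$ is then negative on $[0,1)$, positive on $(1,R]$, and has a simple zero at $1$. Now $J/r^3=\int_0^1H(rs)s^2\dd s$ converges to it in $C^1([0,R])$. We can therefore fix $\eps$ and $\sigma$ so that (i) and (ii) hold, except that $J$ is equal to a positive constant on $[R,\infty)$.

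\step{Step 4: absorbing the remaining flux.}
Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $[0,1]$ and $\psi(s)=1-s^{-2}$ for $s\ge2$. Put
\[
\Xi(s)=\int_0^s\psi(\tau)\tau^{-3}\dd\tau,\qquad I(s)=\int_s^\infty\psi'(\tau)\tau^{1-4a}\dd\tau\asymp s^{-1-4a}\quad(s\ge1).
\]
For $L>R$ and $\lambda$ in a compact subset of $(0,\infty)$, we replace $W$ by
\[
Z(r)=W(r)\bigl(1+bL^{-2}\Xi(s)\bigr),\qquad s=r/L,\quad b=\lambda L^{4a-1}.
\]
Nothing changes for $r\le L$. For $r\ge L$,
\[
\dot Z=\tfrac12\delta br^{-2-2a}\psi(s),\qquad-\Delta Z=\delta r^{-2-2a}\bigl(2a(1-2a)+bL^{-2}\Xi_1(s)\bigr),
\]
where $\psi$, $\Xi$ and $\Xi_1$ are fixed smooth functions of $s^{-2}\in[0,1]$. Let $L\to\infty$, so that $b\to0$. With positive constants $c_0$, $c_1$, we find
\[
V=r^{-2-4a}\bigl(c_0+2c_1b(\psi(s)+o(1))\bigr),
\]
where $o(1)$ tends to zero in $C^1$ as a function of $s^{-2}\in[0,1]$. Since $|\dot Z\Delta Z|\le Cbr^{-2-4a}L^{-2}s^{-2}$, both $\dot V$ and $-H$ have the form $c_1br^{-2-4a}(s\psi'(s)+o(1)s^{-2})$. Consequently,
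\[
-V'\asymp r^{-3-4a},\qquad-\int_r^\infty H(\tau)\tau^2\dd\tau=c_1\lambda I(s)(1+o(1))\quad\text{uniformly for }r\ge L.
\]
For large $L$, the intermediate value theorem gives a $\lambda$, close to $J(R)/(c_1I(1))$, for which the last expression equals $J(R)$ at $r=L$. Then $J(\infty)=0$ and $J>0$ on $[L,\infty)$, and (iii) holds with $r_1=2L$. Finally, $\Xi$ is a quadratic polynomial in $s^{-2}=L^2|t|/|x|^2$ for $s\ge2$. Hence $\xi_0=|t|^{-a}Z(|x|/|t|^{1/2})$ has all the required properties.
\eproof

\section{Blow-up result}\label{s:blow}

\begin{theorem}[Blow-up result]\label{blowup}
Let $0\le p\le1$, $1\le\beta_1<6/(5-p)$, $T>0$, and let $\Omega$ be the unit ball. There are data satisfying {\rm(A1)--(A4)}, \eqref{growth} and \eqref{data}, and numbers $T^*\in(0,T)$, $a\in(0,\frac14)$, such that:
\begin{itemize}
\item[\rm(i)] the initial data are smooth, $\ell$ is bounded, $c(\theta)$ is a multiple of $\theta^{\beta_1-1}$ for large $\theta$, and $c$ is constant if $\beta_1=1$;
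\item[\rm(ii)] for each $\tau<T^*$, problem {\rm(P)} has exactly one solution on $[0,\tau]$; it is smooth, and
\[
\vt(x,t)\asymp(|x|^2+T^*-t)^{-1-2a}\quad\text{on }\Omega\times[0,T^*).
\]
\end{itemize}
In particular $\|\vt(t)\|_2\to\infty$ as $t\to T^*$, and {\rm(P)} has no solution on $[0,T]$.
\end{theorem}

\bproof
We choose the parameters \eqref{par} so that $\beta=\beta_1$ and $\gamma\le p$. If $\beta_1>1$ we take $\gamma=p$; then $\beta$ runs through $(1,6/(5-p))$ as $a$ runs through $(0,\frac14)$. If $\beta_1=1$ we take $\gamma=-1$ and $a=\frac18$. We use the notation of Proposition \ref{profile}. The solution is constructed on $[t_0,0)$, where $t_0<0$ is moved towards $0$ whenever necessary. A translation in time then gives the statement, with $T^*=|t_0|$. We write
\[
r=|x|,\qquad\omega=x/r,\qquad y=x/|t|^{1/2},\qquad\varrho=(r^2+|t|)^{1/2}.
\]

\step{Step 1: the material and the displacement.}
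Let $A=2^{-1/2}\operatorname{diag}(1,-1,0)$ and $B=\I+A$, which is positive definite. Let $\Pi$ be the orthogonal projection of $\Rs$ onto the four-dimensional space $\{z\in\Rd:z{:}A=0\}$. We take $\nu=1$, $\alpha=0$ and
\begin{gather*}
\Ee e=(B{:}e)B+e-(A{:}e)A,\qquad\Le e=BeB,\qquad\Me e=\eps e,\\
\Psi(e)=k|\Pi e|,\qquad H_1(z)=\tfrac12|z|^2,\qquad H_2(z)=-\mathsf h(z{:}A).
\end{gather*}
The three tensors are symmetric and positive definite, $\Ee A=B$ and $\Pi B=0$. The function $\mathsf h$ and the heat capacity will be chosen so that $\mathsf h'(\xi)=\xi^\gamma$ and $g(\theta)=\eps\theta^\beta$ on the range of the solution.

Let $\chi$ be a smooth radial cut-off function, equal to $1$ for $r\le\frac12$ and to $0$ for $r\ge\frac34$. Let $\varphi(\cdot,t)$ be the solution of $B{:}\nabla^2\varphi=\chi\xi_0$ in $\R^3$ which vanishes at infinity. Define
\[
u=\int_{-1}^t\nabla(\chi\varphi)\dd s,\qquad w=B{:}\ee(u).
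\]
Then $u$ is smooth for $t<0$ and vanishes near $\partial\Omega$. For $r<\frac12$,
\begin{equation}\label{w}
w=\int_{-1}^t\xi_0\dd s,\qquad\dive\Le\ee(\dot u)=B\nabla\xi_0.
\end{equation}
From $|\nabla^{i+1}\varphi|\le C|\cdot|^{-2}*|\nabla^i(\chi\xi_0)|$ we obtain
\begin{equation}\label{ub}
|\ee(\dot u)|\le C\varrho^{-2a},\qquad|\nabla\ee(\dot u)|\le C\varrho^{-1-2a},\qquad|\ee(u)|+|\nabla\ee(u)|\le C.
\end{equation}
Since $\dot\xi_0$ is bounded in $L^1(\Omega)$ and smooth on $\mathbb H$, all the spatial derivatives of $u$, $\dot u$ and $\ddot u$ are bounded away from $x=0$.

We look for $z=\xi A+z^\perp$ with $\xi>0$. Here $z^\perp=\iota\Gamma(x)$, where $\Gamma(x)=\frac12(3-r^2)x$ and $\iota$ is a linear isometry of $\R^3$ into the range of $\Pi$. The field $z^\perp$ satisfies the Neumann condition. The $\Pi$-component of the flow rule reads
\[
|\Pi\Ee(\ee(u)-z^\perp)-z^\perp+\Delta z^\perp|\le k.
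\]
By \eqref{ub} it holds for a large $k$, which we fix. The $A$-component is the first of the identities
\begin{equation}\label{def}
\theta=(\eps\dot\xi-\Delta\xi+2\xi-w)\xi^{-\gamma},\qquad\vt=\eps\theta^\beta,\qquad h=\dot\xi(\Delta\xi-2\xi+w)+\Le\ee(\dot u){:}\ee(\dot u)-\dot\vt.
\end{equation}
We take them as the definitions of $\theta$, $\vt$ and $h$ in terms of $\xi$. Note that $h=f-\dot\vt$.

\step{Step 2: the outer region.}
For $r<\frac12$, the function $w$ is radial, and \eqref{w} gives $|\nabla^i\partial_t^jw|\le C_{ij}\varrho^{-2a-i-2j}$. Hence, for $\xi=\xi_0$ and small $\varrho$, we have $\theta>0$ and
\begin{equation}\label{pert}
|\nabla^i\partial_t^j(\vt-\vt_0)|\le C_{ij}\varrho^{-4a-i-2j},\qquad|h-h_0|\le C\varrho^{-2-4a}.
\end{equation}
We modify $\xi_0$ away from the origin so as to obtain the Neumann condition and
\begin{equation}\label{outer}
\dot\vt\asymp-h\asymp r^{-4-4a},\qquad|\nabla\vt|\asymp-\partial_r\vt\asymp(1-r)r^{-3-4a}\qquad\text{for }r_1|t|^{1/2}\le r\le1.
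\end{equation}
By \eqref{pert} and Proposition \ref{profile}(iii), these relations hold for $\xi=\xi_0$ when $r\le3\rho$, provided $\rho$ and $|t_0|$ are small. For $r\ge\rho$ we have $\xi_0=\xi^{(0)}(x)+t\xi^{(1)}(x)+t^2\xi^{(2)}(x)$. We change the three coefficients smoothly, one after the other.

First we change $\xi^{(0)}$ for $r\ge2\rho$ so that it stays positive and is constant near $r=1$. Next we continue $\theta(\cdot,0)$ from $r\le2\rho$ as a positive radial function, with a negative derivative for $r<1$, which is a multiple of $r^2+2/r$ near $r=1$. The first identity of \eqref{def}, at $t=0$, then determines $\xi^{(1)}$, which need not be radial. Finally, $\dot\vt(\cdot,0)$ and $-h(\cdot,0)$ are pointwise increasing affine functions of $\xi^{(2)}$. We increase $\xi^{(2)}$ for $r\ge\rho$, and make it a large constant for $r\ge2\rho$, so that both are positive for $\rho\le r\le1$.

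Call the resulting function $\hat\xi$. Near $r=1$ it is radial, $\Delta\hat\xi$ does not depend on $x$, and $u=0$. Thus $\partial_r\hat\xi=\partial_r\vt=0$ at $r=1$ for all $t$, while $\partial_r^2\vt>0$ at $r=1$, $t=0$. By continuity, $\hat\xi>0$, $\theta>0$ and \eqref{outer} hold for small $|t_0|$. The second estimate in \eqref{pert} now holds in all of $\Omega$.

\step{Step 3: two heat balances.}
For $|y|\le r_1$ the enthalpy is radial. By \eqref{pert} it has exactly one positive critical radius there, $\bar r(t)=|t|^{1/2}(r_0+O(|t|))$, which is smooth in $t$. No heat can cross this sphere or $\partial\Omega$. We must therefore arrange that
\begin{equation}\label{bal}
\int_{\Omega_i(t)}h\dd x=0\quad(i=1,2),\qquad\Omega_1(t)=\{r<\bar r(t)\},\quad\Omega_2(t)=\{\bar r(t)<r<1\}.
\end{equation}
For $\xi=\hat\xi$ both integrals are bounded as $t\to0$. This follows from $J(r_0)=J(\infty)=0$, from \eqref{pert} and from $2+4a<3$. Let $\psi_1,\psi_2\ge0$ be nonzero smooth functions with compact supports in $(0,r_0)$ and $(r_0,r_1)$. We set
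\[
\xi=\hat\xi+|t|^{-a}\bigl(b_1(s)\psi_1(|y|)+b_2(s)\psi_2(|y|)\bigr),\qquad s=-\log|t|.
\]
This changes nothing near $r=\bar r(t)$ or for $|y|\ge r_1$. After multiplication by $|t|^{1/2+2a}$, the conditions \eqref{bal} become two uncoupled equations
\[
\Phi_i(s,b_i,b_i',b_i'')=e_i(s),\qquad\Phi_i(s,0,0,0)=0,\qquad e_i(s)=O(e^{-(1/2+2a)s}).
\]
By \eqref{def}, the functions $e_i$ and $\Phi_i$ are smooth, $\Phi_i$ is affine in $b_i''$, and $\Phi_i(s,\cdot)$ converges in $C^2$ near the origin at the rate $e^{-s}$. In the limit, the coefficient of $b_i''$ at the origin is
\[
-\eps^2\beta\int_{\R^3}(\theta_0^{\beta-1}\xi_0^{-\gamma})(y,-1)\,\psi_i(|y|)\dd y\ne0.
\]
So $X=(b_i,b_i')$ has to solve $X'=\mathsf AX+\mathsf R(s,X)$, where $\mathsf A$ is a constant matrix and, for small $X$,
\[
|\mathsf R(s,0)|\le Ce^{-(1/2+2a)s},\qquad|\D_X\mathsf R(s,X)|\le C(e^{-s}+|X|).
\]
Choose $\lambda\in(\frac12+a,\frac12+2a)$ such that no eigenvalue of $\mathsf A$ has real part $-\lambda$. Let $\mathsf P_-$ and $\mathsf P_+$ be the spectral projections for real parts below and above $-\lambda$. For large $s_0$, the Lyapunov--Perron map
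\[
X\mapsto\int_{s_0}^se^{(s-\sigma)\mathsf A}\mathsf P_-\mathsf R(\sigma,X(\sigma))\dd\sigma-\int_s^\infty e^{(s-\sigma)\mathsf A}\mathsf P_+\mathsf R(\sigma,X(\sigma))\dd\sigma
\]
is a contraction of the unit ball for the norm $\sup_{s\ge s_0}e^{\lambda s}|X(s)|$. We obtain smooth $b_1,b_2$ for which \eqref{bal} holds and
\begin{equation}\label{b}
|b_i|+|b_i'|+|b_i''|\le C|t|^\lambda.
\end{equation}
The function $\xi$ is now fixed. We have $\xi\asymp\varrho^{-2a}$ and $\vt\asymp\varrho^{-2-4a}$. As functions of $y$ on $\{|y|\le r_1\}$,
\begin{equation}\label{conv}
|t|^{1+2a}\vt\to V(|y|)\ \text{ in }C^2,\qquad|t|^{2+2a}h\to H(|y|)\ \text{ uniformly},\qquad\text{as }t\to0.
\end{equation}

\step{Step 4: the heat flux.}
Let
\[
\delta_1(\omega,t)=\int_0^{\bar r(t)}h(\sigma\omega,t)\sigma^2\dd\sigma,\qquad\delta_2(\omega,t)=\int_{\bar r(t)}^1h(\sigma\omega,t)\sigma^2\dd\sigma.
\]
By \eqref{bal} these functions have zero mean on the unit sphere $\mathbb S$. By \eqref{pert}, \eqref{b} and $J(r_0)=J(\infty)=0$, we have $|t|^{1/2+2a}\delta_i\to0$ uniformly. Let $\chi_i$ be a smooth function of $|y|$ which increases from $0$ to $1$ within the support of $\psi_i$. Define
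\[
j=\frac\omega{r^2}\Bigl(\int_0^rh(\sigma\omega,t)\sigma^2\dd\sigma-\chi_1\delta_1-\chi_2\delta_2\Bigr)+\frac1r\sum_{i=1}^2(\partial_r\chi_i)\nabla_{\mathbb S}\Delta_{\mathbb S}^{-1}\delta_i.
\]
Then $\dive j=h$, and $j=0$ on $\partial\Omega$. We claim that, for small $|t_0|$,
\begin{equation}\label{angle}
|j|\asymp|\nabla\vt|,\qquad-j\cdot\nabla\vt\asymp|\nabla\vt|^2.
\end{equation}
For $|y|\ge r_1$ we have $j=-\omega r^{-2}\int_r^1h\sigma^2\dd\sigma$, and \eqref{angle} follows from \eqref{outer}. For $|y|\le r_1$ we have $|t|^{3/2+2a}j\to J(|y|)|y|^{-2}\omega$ uniformly, because $\nabla_{\mathbb S}\Delta_{\mathbb S}^{-1}$ is bounded in $L^\infty$. Together with \eqref{conv} and Proposition \ref{profile}(i), this proves \eqref{angle} outside any fixed neighbourhoods of $y=0$ and $|y|=r_0$. In small such neighbourhoods we have, respectively,
\[
j=x\int_0^1h(\sigma x,t)\sigma^2\dd\sigma\qquad\text{and}\qquad j=\frac\omega{r^2}\int_{\bar r(t)}^rh(\sigma\omega,t)\sigma^2\dd\sigma.
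\]
There $\vt$ is radial and $\partial_r\vt$ has a simple zero. Hence $j=-\mu\nabla\vt$ with a smooth scalar $\mu$, which is close to $-H(0)/(3V''(0))$ or to $-H(r_0)/V''(r_0)$. Both numbers are positive, and the claim follows. In the same way, $j=-\mu\nabla\vt$ near $\partial\Omega$, with $\mu$ smooth up to $t=0$.

Where $\nabla\vt\ne0$, we define
\[
K=\frac{j\otimes j}{-j\cdot\nabla\vt}+\frac{-j\cdot\nabla\vt}{|\nabla\vt|^2}\Bigl(\I-\frac{\nabla\vt\otimes\nabla\vt}{|\nabla\vt|^2}\Bigr).
\]
Near the zeros of $\nabla\vt$ this equals $\mu\I$, so it extends smoothly. The matrix $K$ is symmetric, and it is bounded and uniformly positive definite by \eqref{angle}. It is locally Lipschitz on $(\overline\Omega\times[t_0,0])\setminus\{(0,0)\}$, by the bounds on $u$ in Step 1. Since $K\nabla\vt=-j$, we have
\begin{equation}\label{Keq}
\dot\vt-\dive(K\nabla\vt)=f\ \text{ in }\Omega,\qquad K\nabla\vt\cdot\eta=0\ \text{ on }\partial\Omega.
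\end{equation}

\step{Step 5: the conductivity as a function of the state.}
We recover $x$ from $z$, and then $t$ from $w$ and $\vt$. The map $\Gamma$ is a homeomorphism of $\overline\Omega$, and in polar coordinates one checks that $|\Gamma(x')-\Gamma(x)|\ge(1-|x|)|x'-x|$. For $z'\in\Rd$, let $\mathsf x(z')$ be the image under $\Gamma^{-1}$ of the point of $\overline\Omega$ nearest to $\iota^*z'$. Then $\mathsf x$ is continuous and
\begin{equation}\label{x}
\mathsf x(z(x,t))=x,\qquad(1-|x|)\,|\mathsf x(z')-x|\le|z'-z(x,t)|.
\end{equation}
The function $\mathcal C(x,t)=\chi(2x)w(x,t)+(1-\chi(2x))\vt(x,t)$ is continuous on $\overline\Omega\times[t_0,0]$ and uniformly Lipschitz in $x$. By \eqref{w} and \eqref{outer}, $\partial_t\mathcal C$ has a positive lower bound. For $(x,w',\vt')\in\overline\Omega\times\R^2$, let $\mathsf t\in[t_0,0]$ be the time at which $\mathcal C(x,\cdot)$ is nearest to $\chi(2x)w'+(1-\chi(2x))\vt'$. It is a Lipschitz function of $(x,w',\vt')$, and it equals $t$ along the solution. Put
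\[
\widetilde K(x,w',\vt')=\I+\chi_3\bigl(\vt'\varrho(x,\mathsf t)^{2+4a}\bigr)\bigl(K(x,\mathsf t)-\I\bigr).
\]
Here $\chi_3$ is smooth and nondecreasing, vanishes near $(-\infty,0]$, and equals $1$ on $[\inf(\vt\varrho^{2+4a}),\infty)$. The second term is understood to be zero near the points where $(x,\mathsf t)=(0,0)$. Thus $\widetilde K$ is locally Lipschitz, bounded and uniformly positive definite. We define
\[
\kappa^c(e',z',\vt')=\widetilde K(\mathsf x(z'),B{:}e',\vt').
\]
This function satisfies (A4) and equals $K$ along $\mathcal U=(\ee(u),z,\vt)$. Moreover, for $t\le t_1<0$ and every state $\mathcal U'$,
\begin{equation}\label{lip}
\bigl|\bigl(\kappa^c(\mathcal U')-\kappa^c(\mathcal U(x,t))\bigr)\nabla\vt(x,t)\bigr|\le C(t_1)\,|\mathcal U'-\mathcal U(x,t)|.
\end{equation}
If $|\mathcal U'-\mathcal U|\ge1$ this follows from the boundedness of $\kappa^c$. Otherwise it follows from \eqref{x} and $|\nabla\vt|\le C(t_1)(1-|x|)$.

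\step{Step 6: the remaining data.}
Both $\xi$ and $\theta$ have positive lower bounds. We choose $\mathsf h\in C^2(\R)$ with $\mathsf h'=0$ on $(-\infty,0]$ and $\mathsf h'(\sigma)=\sigma^\gamma$ for $\sigma\ge\inf\xi$. We choose a positive continuous $c$ with $g(\sigma)=\eps\sigma^\beta$ for $\sigma\ge\inf\theta$, taking $c=\eps$ if $\beta=1$. Then (A2) and \eqref{growth} hold.

Finally, we define $\ell$ by \eqref{mom}. Away from the origin, $\ell$ and $\dot\ell$ are bounded. Near the origin, \eqref{w} and $\Ee A=B$ give
\[
\ell=B\nabla(\xi-\xi_0)-\dive\Ee(\ee(u)-z^\perp).
\]
By \eqref{ub}, the second term is bounded and its time derivative is bounded in $L^2$. By \eqref{b}, the first term is $O(|t|^{\lambda-a-1/2})$, and the squared $L^2$ norm of its time derivative is $O(|t|^{2\lambda-2a-3/2})$. Since $\lambda>\frac12+a$, the loading is bounded and belongs to $H^1(t_0,0;L^2)$. We keep it constant in time for $t\ge0$. By Step 1 and \eqref{Keq}, the triple $(u,z,\vt)$ is a smooth solution of (P) on $[t_0,0)$.

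\step{Step 7: uniqueness.}
Let $(\tilde u,\tilde z,\tilde\vt)$ be a solution on $[t_0,t_1]$, $t_1<0$, with the same data, and denote the differences by a bar. By Lemma \ref{reg} with $q=r=5$, the function $\Lambda=1+|\ee(\dot{\tilde u})|+|\dot{\tilde z}|$ belongs to $L^5(\Omega\times(t_0,t_1))$. Since $\tilde z$ is bounded and $\zeta$ is Lipschitz,
\[
|\bar f|\le C\Lambda\bigl(|\ee(\dot{\bar u})|+|\dot{\bar z}|+|\bar z|+|\bar\vt|\bigr).
\]
For every $\delta>0$, interpolation gives
\[
\|\Lambda\bar\vt\|_2^2\le\|\Lambda\|_5^2\|\bar\vt\|_{10/3}^2\le\delta\|\bar\vt\|_{1,2}^2+C_\delta\|\Lambda\|_5^5\|\bar\vt\|_2^2.
\]
We test the difference of the enthalpy equations by $\bar\vt$ and use \eqref{lip} and \eqref{stab}. This yields
\[
\|\bar\vt(t)\|_2^2\le C\int_{t_0}^t\bigl(1+\|\Lambda\|_5^5\bigr)\|\bar\vt\|_2^2\dd s.
\]
Hence $\bar\vt=0$, and then $\bar u=0$ and $\bar z=0$ by \eqref{stab}. A solution defined up to the singular time would thus coincide with ours before that time. Its enthalpy would be bounded in $L^2$, whereas $\|\vt(t)\|_2^2\asymp|t|^{-1/2-4a}$.
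\eproof

\begin{remark}\rm
Theorems \ref{global} and \ref{blowup} show that \eqref{crit} is the exact condition under the assumptions of \cite{PaP11a}. The example uses the generality of these assumptions: $\Ee$ and $\Le$ are anisotropic, $\Psi$ vanishes in one direction, and $\kappa^c$ depends on the state. We do not know whether blow-up occurs throughout the same range for an isotropic material with constant $\kappa^c$. Nor does Theorem \ref{blowup} exclude a continuation beyond $T^*$ in a generalized sense such as that of \cite{Win26a}.
\end{remark}

\end{document}
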